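# A crossing symmetric and unitary description of vector resonances in WZ scattering processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector resonances in $WZ$ scattering are usually described by unitarizing a few partial waves of the electroweak chiral Lagrangian, at the price of crossing symmetry or analyticity. We give a closed form amplitude for longitudinal gauge boson scattering that keeps both, in the limit of the Equivalence Theorem. It reproduces the complete one-loop chiral amplitude and has a vector resonance pole on the second Riemann sheet. We prove that it satisfies the nonlinear unitarity inequality for every isospin, angular momentum and energy. The result holds in an explicit region of the chiral parameters $a$, $a_4$ and $a_5$, with resonances in the TeV range. This region contains the couplings of the main benchmark point of the IAM-MC model of Delgado et al.

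## 1 Introduction

The scalar boson found at the LHC has couplings close to those of the Standard Model, and no heavier partner has been seen. If the electroweak symmetry breaking sector is strongly interacting, the scattering of longitudinal gauge bosons is a natural place to look for it. A vector triplet would appear as a peak in $WZ\to WZ$.

The bottom-up description of this process is the electroweak chiral Lagrangian (EChL). Its amplitudes grow with energy and have to be unitarized. Delgado et al. [1,2] used the Inverse Amplitude Method (IAM) [3] and encoded the result in a Proca Lagrangian with energy dependent couplings. With this model, the IAM-MC, they obtained LHC sensitivities. The IAM is still the usual link between chiral parameters and resonances [4,5], although it violates crossing symmetry [6] and the choice of unitarization is a sizeable source of uncertainty [7].

The IAM-MC is matched to the modulus of one partial wave at one energy. Its couplings contain step functions, so it is not analytic. Moreover, its resonance exchange is bounded at fixed angle and cannot cancel the contact term $(1-a^2)s/v^2$, so for $a\neq1$ its lowest partial waves keep growing with $s$. The $K$- and $T$-matrix prescriptions [8] bound the partial waves, but they do not preserve analyticity and crossing either.

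Amplitudes with all three properties are known in other settings. For massive pions, Atkinson proved their existence at small coupling, and Kupsch gave explicit solutions of the unitarity inequalities with a suitably small overall factor (see [9]). For massless pions, the S-matrix bootstrap includes the chiral expansion, but it imposes unitarity numerically on finitely many energies and spins [10]. Recently, de Rham, Tolley, Wang and Zhou [11] obtained resonant unitary amplitudes by smearing dual models, an idea that goes back to Martin [12]. They treat identical scalars, and verify unitarity analytically in asymptotic regimes and numerically elsewhere.

In this work we construct an amplitude that is matched to the one-loop EChL, contains a vector resonance of finite width, and is proved to be unitary in all partial waves at couplings relevant for the LHC. We know of no earlier amplitude with these properties. Two ingredients are borrowed. Softening an exchange by products of propagators is familiar from tree level positivity studies [13], and bounding real parts by absorptive parts is the strategy of [9].

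## 2 EChL and the crossing symmetric amplitude

We use the EChL of [1] with $b=a^2$, and define $\xi=1-a^2>0$ and $v=246$ GeV. We work with the Equivalence Theorem (ET), neglecting gauge couplings and light masses, so that $s+t+u=0$. All channels then follow from one function $A(s,t,u)=A(s,u,t)$. The $WZ\to WZ$ amplitude is $A(t,s,u)$, and the isospin amplitudes and partial waves are

$$A_0=3A(s,t,u)+A_2,\qquad A_{1,2}=A(t,s,u)\mp A(u,t,s),\qquad a_{IJ}=\frac1{64\pi}\int_{-1}^1dz\,P_J(z)A_I .$$

With $L_s=\ln(-s/\mu^2)$, the one-loop amplitude is [3,14]

$$A^{\rm EChL}=\frac{\xi s}{v^2}+\frac{8a_5s^2+4a_4(t^2+u^2)}{v^4}+\frac{\xi^2}{16\pi^2v^4}\Big[\frac{5s^2}9+\frac{13(t^2+u^2)}{18}-\frac{3s^2L_s+t(t-u)L_t+u(u-t)L_u}{6}\Big].\tag{1}$$

We impose the following requirements, which strengthen the two of [1]:

- **R1.** $A$ is crossing symmetric, polynomially bounded, and analytic whenever none of $s,t,u$ lies in $[0,\infty)$.
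- **R2.** At low energies, $A=A^{\rm EChL}+\mathcal O(p^5)$.
- **R3.** The wave $a_{11}$ has a resonance pole on the second sheet.
- **R4.** ${\rm Im}\,a_{IJ}\ge|a_{IJ}|^2$ for all $I$, $J$ and $s>0$.
- **R5.** The total cross sections obey the Froissart bound.

The amplitude depends on a mass $M$ and two positive numbers, $\gamma$ and $\lambda$. In units $M=1$, with $k=\sqrt{-s}$ and ${\rm Re}\,k>0$ on the physical sheet, let

$$f=\frac{1+k}{1+k+k^2+(1-2\gamma)k^3},\quad \omega=\frac{1+k}{1+k+\lambda k^2},\quad \chi=\frac1{(1+k)^2},\quad \ell=\frac{1-s^2-2s\ln(-s)}{(1+s)^3}.$$

All four equal 1 at $s=0$. With $\eta=3\gamma/2\pi$ and $\lambda'=(1-2\eta)\lambda$, we form

$$r=(1+\eta)f-\eta\,\ell,\qquad g=\tfrac78f+\tfrac18\chi,\qquad \varphi=(1-2\eta)\,\omega+2\eta\,\ell .$$

The amplitude is

$$\boxed{\frac{A(s,t,u)}{32\pi\gamma}=\frac{s-u}2\big[\varphi(s)+\varphi(u)\big]r(t)+\frac{s-t}2\big[\varphi(s)+\varphi(t)\big]r(u)+(t-u)\big[\varphi(t)-\varphi(u)\big]g(s).}\tag{2}$$

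The first two terms describe vector exchange, with propagator $r$ and form factor $\varphi$. On their own they would give the $I=2$ waves a negative absorptive part. The third term is an isoscalar exchange that repairs this, and it starts only at $\mathcal O(p^4)$. The function $\ell$ supplies the chiral logarithms.

To fix the parameters we take $\mu=M$ and expand:

$$r=1+(1+4\eta)s+2\eta sL_s+\mathcal O(k^3),\quad \varphi=1+(\lambda'-6\eta)s-4\eta sL_s+\mathcal O(k^3),\quad g=1+\mathcal O(k).$$

Up to $\mathcal O(p^5)$, the right hand side of Eq. (2) becomes

$$3s+(1+4\eta)(t^2+u^2-2s^2)+\tfrac32(\lambda'-6\eta)(t^2+u^2)-2\eta\big[3s^2L_s+t(t-u)L_t+u(u-t)L_u\big].$$

This agrees with Eq. (1), including all the logarithms, if

$$\gamma=\frac{\xi M^2}{96\pi v^2},\qquad a_5=-\frac{\xi v^2}{12M^2}-\frac{11\,\xi^2}{1152\pi^2},\qquad a_4+a_5=\frac{\xi v^2\lambda'}{8M^2}-\frac{7\,\xi^2}{256\pi^2}.\tag{3}$$

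Thus $a$, $a_4$ and $a_5$ determine $M$, $\gamma$ and $\lambda$.

## 3 Results

**Theorem.** *If $26.5\,\gamma\le\lambda'$ and $\lambda\le1/2$, the amplitude (2) satisfies R1–R5. In particular, this holds whenever the chiral parameters at $\mu=M$ satisfy*

$$\frac{\xi^2}{121}\le a_4+a_5\le-0.73\,a_5-\frac{\xi^2}{287}.\tag{4}$$

By Eq. (3), the lower bound in (4) gives $\lambda'/\gamma\ge26.5$. The upper bound gives $\lambda'\le0.487$, and hence $\lambda\le1/2$.

R1 holds because $f$, $\omega$, $\chi$ and $\ell$ are bounded and have only a right hand cut (Appendix A.2). R2 is Eq. (3). For R3, the denominator of $f$ vanishes at $k=-i-\frac\gamma2(1+i)+\mathcal O(\gamma^2)$, which is on the second sheet. The pole is at

$$s=M^2\big[1+\gamma-i\gamma+\mathcal O(\gamma^2)\big],$$

so $M_V\simeq M$ and $\Gamma_V\simeq\gamma M$. The forward amplitudes are $\mathcal O(\sqrt s)$, so the total cross sections fall at least as $s^{-1/2}$, which gives R5. The main step, R4, is proved in Appendix A.

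Table 1 shows three points in the region (4). The first has the couplings of BP1′, the benchmark with the largest significance in [1].

| Point | $a$ | $a_4\cdot10^4$ | $a_5\cdot10^4$ | $M$ (GeV) | $\gamma M$ (GeV) | $\lambda$ | $M^{\rm IAM}_{\rm ET}$ (GeV) |
|---|---|---|---|---|---|---|---|
| BP1′ | 0.9 | 9.5 | −6.5 | 1248 | 20 | 0.44 | 1129 |
| P1 | 0.975 | 1.5 | −1 | 1597 | 11 | 0.39 | 1460 |
| P2 | 0.975 | 0.75 | −0.5 | 2286 | 32 | 0.45 | 2063 |

*Table 1. Parameters obtained from Eq. (3), with the couplings read at $\mu=M$. The last column is the IAM mass in the ET limit, from Eq. (16) of [2]. The value of 1479 GeV quoted for BP1′ in [1] also includes gauge boson effects.*

The total width, $\xi M^3/96\pi v^2$, is the same function of the mass as in the IAM with the ET. The mass tends to the IAM value as $a_4+a_5\to0$, up to loop terms. The residue is different. The pole term of $a_{11}$ has an elastic branching fraction $2(1+\eta)X_1(M^2)$, with $X_1$ defined in Appendix A.1, and this lies between 0.57 and 0.68. In the IAM it is 1.

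Some such change is unavoidable. For a narrow resonance, and dropping $\mathcal O(\xi^2)$ loop terms, the standard forward dispersion relation [15] gives

$$\frac{8a_4}{v^4}=\frac2\pi\int\frac{ds}{s^3}\,{\rm Im}\,A(0,s,-s)\ \ge\ 96\int\frac{ds}{s^3}\,{\rm Im}\,a_{11}\ \simeq\ \frac{96\pi\,\Gamma_{WZ}}{M_V^5}.$$

The IAM pole, with $M_V^2=\xi v^2/4(a_4-2a_5)$, satisfies this only if $a_4+2a_5\ge0$. That fails throughout the region (4). Our amplitude saturates the inequality as $\lambda\to0$, where $\Gamma_{WZ}$ tends to $2/3$ of the IAM width. This factor is the known crossed channel correction to the KSRF relation [16].

The same pole also appears in the $I=0$ waves and in the $I=1$, $J\ge3$ waves, with branching fractions below 0.22 and 0.09, respectively. Both vanish as $\lambda\to0$. The isoscalar partner does not contribute to the $s$ channel of $WZ$ scattering.

## 4 Conclusions

In this work we have replaced the combination of the IAM and a Proca Lagrangian by the single closed expression (2). It has the same inputs, $a$, $a_4$ and $a_5$. In the region (4) it reproduces the one-loop EChL in every channel and is analytic, crossing symmetric and unitary in all partial waves at all energies. Since it is a full amplitude, no partial wave expansion has to be truncated in order to use it.

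The result has limits. It concerns on-shell $2\to2$ scattering in the ET limit, with unitarity imposed as an inequality. The inelasticity that it assigns to other channels is a feature of the model, as are the partners of the pole. This inelasticity starts at $\mathcal O(p^5)$, earlier than particle production in the EChL, and other completions of the same couplings need not share it. The five remaining benchmarks of [1] lie outside the region (4), and for the three with $a=1$ the IAM itself cannot be applied in the ET limit [2]. Finally, we have run no simulation and quote no new LHC significances. These require an off-shell implementation of Eq. (2) with gauge couplings restored.

## Appendix A: Unitarity of the partial waves

The hypotheses imply $\gamma\le1/53$, $\eta\le0.0091$ and $1/(1-2\gamma)\le1.04$. We set $M=1$, $q=\sqrt s$, $t=-xs$ and $z=1-2x$. We call $s\le1/3$ the *low* region, $1/3\le s\le3$ the *middle* region and $s\ge3$ the *high* region.

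### A.1 Partial waves

With $\langle\cdot\rangle_J=\int_0^1dx\,P_J(z)\,(\cdot)$, define

$$F_J=\langle F(t)\rangle_J,\quad K_J[F]=\langle(s-u)F(t)\rangle_J,\quad N_J[F]=\langle(s-u)F(t)\varphi(u)\rangle_J,\quad X_J=s\langle z\varphi(t)\rangle_J .$$

Let $p_I=c_Ir+2g$ and $m_I=c_Ir-2g$, with $(c_0,c_1,c_2)=(2,1,-1)$. Note that $m_1=-p_2$ and $m_2=-p_1$. For $I+J$ even, Eq. (2) gives

$$a_{IJ}=\gamma\,[\varphi(s)\,\alpha+\beta]+d_I,\qquad \alpha=K_J[p_I],\quad\beta=N_J[m_I],\tag{5}$$

$$d_0=6\gamma X_J\,g(s),\qquad d_1=2\gamma X_J\,r(s),\qquad d_2=0 .$$

The other waves vanish. For ${\rm Im}\,a>0$ put $C(a)=|a|^2/{\rm Im}\,a$. We must show that $C(a_{IJ})\le1$. We repeatedly use

$$\frac{|b_1+b_2|^2}{e_1+e_2}\le\frac{|b_1|^2}{e_1}+\frac{|b_2|^2}{e_2}\qquad(e_i>0),\tag{6}$$

which shows in particular that $C$ is subadditive.

### A.2 Bounds on the functions

On the cut,

$${\rm Im}\,\chi=\frac{2q}{(1+s)^2},\qquad {\rm Im}\,\ell=\frac{2\pi s}{(1+s)^3}\le\frac\pi2\,{\rm Im}\,\chi,\qquad D\equiv\frac1\omega=1-\frac{\lambda s(1+iq)}{1+s},$$

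$$\frac1f=1-s+\sigma(q-i),\qquad\sigma=\frac{2\gamma q^3}{1+s}.$$

Each of the four functions has the form $F(s)=\int_0^\infty d\mu_F(y)/(y-s)$, with $d\mu_F={\rm Im}F\,dy/\pi\ge0$. For $\chi$ and $\ell$ this follows by integration. The functions $f$ and $\omega$ equal $1/(1-sE)$, with $E=1-2\gamma+2\gamma/(1+k)$ and $E=\lambda/(1+k)$ respectively. They have no poles on the physical sheet, because ${\rm Im}(sE)>0$ for ${\rm Im}\,s>0$ and $sE<0$ for $s<0$. The total weight $W=\int d\mu_F$ is 1 for $\chi$ and $\ell$, and at most 1.04 for $f$.

**Negative axis.** Let $\tau=w^2>0$. The Cauchy–Schwarz inequality gives $F(-\tau)\le(1+W\tau)/(1+\tau)^2$. Also $1-\ell\le\frac\pi2(1-\chi)\le\pi w$. At argument $-\tau$, therefore,

$$1\le(1+\tau)f\le\min(1.04,\,1+0.04\tau),\quad \max(\tfrac12,1-2w)\le(1+\tau)\chi\le1,\quad 1-\pi w\le(1+\tau)\ell\le1 .\tag{7}$$

Put $\psi(\tau)=\omega(-\tau)=[1+\lambda\tau/(1+w)]^{-1}$. Direct substitution gives, for $0<x\le1$,

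$$\varphi(-\tau)\le\psi(\tau),\qquad\psi(xs)\le\frac{\psi(s)}{\sqrt x},\qquad\lambda\psi(\tau)\le\frac{1+w}{2+2w+w^2}\le\frac1{1+w}.\tag{8}$$

The derivatives at $-\tau$ obey

$$\tau\omega'=\frac{\lambda\psi^2w^2(1+w/2)}{(1+w)^2},\qquad \tau\ell'\le\frac\pi2\tau\chi'=\frac{\pi w}{2(1+w)^3}.$$

Both are at most $1/[2\lambda(2+w)]$. For $w\le\sqrt3$ the first increases with $\lambda$ and is at most $w/8$. The spectral representation also gives $\tau\varphi'\le\min(\frac14,\psi)$. We insert these bounds in $F_1=\int_0^1(1-x)\,\tau F'(-\tau)\,dx$, with $\tau=xs$. Using Jensen's inequality in $\sqrt x$ for the third entry below, we find

$$\varphi_1\le\min\Big\{\frac18,\ \frac43\psi(s),\ \frac2{\lambda(3q+16)}\Big\},\qquad\varphi_1\le0.041\,q\quad(s\le3).\tag{9}$$

Similarly, $f_1\le s/6$ and $\ell_1\le0.42\,q$.

**Physical axis.** We have $\frac12\le{\rm Re}\,D\le1$ and $|D|^2=1-\lambda s(2-\lambda s)/(1+s)$. Hence

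$$\frac1{1+s}\le|D|^2\le\max\Big(1,\frac s4\Big),\qquad|D|\le\frac1{\psi(s)}.$$

From $|\ln s|\le|1-s|/q$ we get

$$(1+s)^6|\ell|^2\le(1-s)^2(1+q)^4+4\pi^2s^2\le(1+s)^3(1+s+4q).$$

It follows that

$$(1+s)|\ell|\le\min(\sqrt3,\,1+2q),\qquad|\varphi D|\le\min(1.014,\,1+0.04q).\tag{10}$$

Define $h=\gamma|\omega|^2/{\rm Im}\,\varphi$, where ${\rm Im}\,\varphi=\lambda'|\omega|^2q^3/(1+s)+6\gamma s/(1+s)^3$. In the low region we use $|\omega|^2\le1+s$ and $(1+s)^{-4}\ge1-4s/(1+s)$. This gives

$$h\le\frac{1+s}{26.5\,q^3}\quad(\text{all }s),\qquad h\le\frac1{6s(1+1.5q)}\quad(\text{low}).\tag{11}$$

In the high region $|f|\le1.04/(s-1.04)$ and $|1/f|\le s$. Hence $s|r|\le1.63$ and ${\rm Im}\,r\ge0$ there.

### A.3 Bounds on the projections

Rodrigues' formula gives

$$Q_J(y)\equiv\Big\langle\frac1{y-t}\Big\rangle_J=s^J\int_0^1\frac{x^J(1-x)^J\,dx}{(y+xs)^{J+1}},$$

which is positive and decreasing in $J$. For $J\ge1$,

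$$K_J[F]=\int d\mu_F\,(2s+y)Q_J,\qquad X_J=\int d\mu_\varphi\,(s+2y)Q_J\le2K_J[\varphi].$$

The Legendre recurrence gives $X_0=s\varphi_1$ and $X_J\le s\varphi_{J-1}$ for $J\geq1$. By (8), $X_1\le s\min\{\frac13,\frac{14}{15}\psi(s)\}$.

**$J=0$.** The function $\kappa=K_0[1/(1-t)]=(2+1/s)\ln(1+s)-1$ satisfies

$$\frac{3s}{2(1+s)}\le\kappa\le\frac{3s}2-\frac{2s^2}{3(1+s)},\qquad 2.23\le\kappa\le\frac{4q}3\quad(s\ge3).$$

The first pair follows from $1/(1+s)\le1/(1+xs)\le1-xs/(1+s)$. For the last bound, the derivative of $s(1+4q/3)/(1+2s)-\ln(1+s)$ changes sign once for $s\ge3$. This happens at $q\simeq2.18$, where the function has its minimum, which is larger than 0.017.

**$J=1$.** For a positive measure $\mu_F$,

$$\frac s6\Big[F+\frac{3s}2F'\Big]_{-s/2}\le K_1[F]\le\min\Big\{0.307\,sF(0),\ \frac s6\big[F(0)+9F_1\big],\ K_0[F]\Big\}.\tag{12}$$

The lower bound is Jensen's inequality in $Q_1$. The first upper bound follows from $x(2-x)\,y(2s+y)\le(y+xs)^2$, and the second from $s-u=s(3+z)/2$. Since $f'\ge f^2/1.04$, we have $K_1[f]\ge s/6$ for $s\le3$ and $K_1[f]\ge0.545$ for $s\ge3$.

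**$J\ge2$.** We use the AM–GM inequalities

$$(y+xs)^3\ \ge\ \tfrac{27}4y(xs)^2,\quad\tfrac{27}4y^2xs,\quad3.86\,y^{1/2}(xs)^{5/2},\quad8(yxs)^{3/2},$$

together with $\int d\mu_F/\sqrt y\le\sqrt W$. They give $\varphi_2\le4/81$ and $K_J[F]\le\min(s/9,\,0.584q)$ for $F=f,\chi$. With (11) we obtain the following upper bounds.

| Region | $sh$ | $qh$ | $\kappa h$ | $hK_{J\ge2}[f]$, $hK_{J\ge2}[\chi]$ |
|---|---|---|---|---|
| low | $1/6$ | | | 0.0186 |
| middle | 0.0872 | | 0.117 | 0.0186 |
| high | | 0.0504 | 0.0672 | 0.023 |

**The crossed term.** Partial fractions give

$$N_J[F]=\int d\mu_F\,(2s+y)\,\varphi(-s-y)\,Q_J+(-1)^J\int d\mu_\varphi\,(s-y)F(-s-y)\,Q_J .\tag{13}$$

For $J\ge1$, the first integral is bounded by $\psi(s)$ times $K_J$ evaluated with $|d\mu_F|$. If $|F(-\tau)|\le c/(1+\tau)$, the second is bounded both by $c\varphi_J$ and by $cK_J[\varphi]/(1+2s)$.

If in addition $F(-\tau)\ge0$, then (8) and $\int_0^1(2-x)[(1-x)^{-1/2}-1]\,dx/x=4\ln2-1$ give

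$$0\le N_0[F]\le\min\big\{K_0[F],\ \psi(s)\,(K_0[F]+1.78\,c)\big\}.\tag{14}$$

**Comparison of $\varphi$ with $\chi$.** The ratio ${\rm Im}\,\omega/{\rm Im}\,\chi$ is proportional to $s(1+s)^3/(\Omega+\lambda^2s^3)$, where $\Omega=[1+(1-\lambda)s]^2$. It increases with $s$, because $\Omega'/\Omega\le2/(1+s)$ and $(1+2s)\Omega\ge\lambda^2s^3(2-s)$.

The Taylor coefficients of $F(t)$ in $z$ are $\int d\mu_F\,(s/2)^n(y+s/2)^{-n-1}$. By Chebyshev's integral inequality, their ratio for $\omega$ and $\chi$ decreases with $n$. For $n\ge1$ it is thus at most

$$R=\frac{\omega'}{\chi'}\Big|_{-s/2}=\lambda\,\psi(s/2)^2\,w(1+w)(1+w/2),\qquad w^2=s/2 .$$

Now $\langle z^n\rangle_J\ge0$, and the term $n=0$ does not contribute to $K_J$ for $J\ge2$. By (8), $|D|R\le w(2+w)/\sqrt2\le0.453(1+2s)$. Including the $\ell$ part of $\varphi$, we conclude that for $J\ge2$

$$K_J[\varphi]\le(R+0.029)K_J[\chi],\qquad|D|(R+0.029)\le0.49(1+2s).\tag{15}$$

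Finally, we split each $p_I$ and $m_I$ into a multiple of $f$ and a remainder, and bound the spectral density of the remainder by multiples of that of $\chi$. The last column gives the constant $c$ for $m_I$, from (7).

| $I$ | $p_I$: $f$ part | $p_I$: remainder | $\lvert m_I\rvert$: $f$ part | $\lvert m_I\rvert$: remainder | $c$ |
|---|---|---|---|---|---|
| 0 | 3.75 to 3.77 | 0.221 to 0.25 | 0.27 | 0.279 | 0.155 |
| 1 | 2.75 to 2.76 | 0.235 to 0.25 | 0.75 | 0.265 | 1.04 |
| 2 | 0.74 to 0.75 | 0.25 to 0.265 | 2.76 | 0.25 | 3.12 |

In particular $\alpha>0$, and the first term of (5) has

$$C\big(\gamma[\varphi\alpha+\beta]\big)\le h\,\frac{(1.014\,\alpha+|D\beta|)^2}{\alpha}.\tag{16}$$

### A.4 The isoscalar direct term

For every even $J$ we have $X_J\le s\varphi_1$. For $s\le3$ we apply (6) to the two parts of $g$ and use (9):

$$C(d_0)\le s\varphi_1\Big[\frac{21(1+s)}{8q^3}+\frac{3\gamma}{8q}\Big]\le0.432 .\tag{17}$$

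For $s\ge3$ we have ${\rm Im}\,g\ge\frac18{\rm Im}\,\chi$ and

$$(1+s)^2|g|^2\le1.035^2\Big(1+\frac{1.8}{s-1.04}\Big)^2\le1.035^2\Big(1+\frac{16}{3q}\Big).$$

The third bound in (9) then gives

$$C(d_0)\le16\cdot1.035^2\,\gamma/\lambda\le0.647 .\tag{18}$$

### A.5 The waves with $J\ge2$

By (13) and (15), the last term of $N_J[m_I]$ contributes at most $0.49\,cK_J[\chi]$ to $|D\beta|$. With (6) and the table, the right hand side of (16) is at most $h$ times

$$4.47K_J[f]+1.68K_J[\chi],\qquad4.58K_J[f]+4.51K_J[\chi],\qquad16.8K_J[f]+16.8K_J[\chi]$$

for $I=0,1,2$, respectively. Therefore $C(a_{2J})\le0.78$ and $C(a_{0J})\le0.142+0.647<1$.

**$I=1$, $s\le3$.** The $f$ part of $d_1$ has $C\le(1+\eta)(1+s)\varphi_1/q\le0.166$. The $\ell$ part has a negative imaginary part. Since $(1+w)(1+w/2)\le1.14(1+s)^2$, we have $R\le0.404\,q(1+s)^2$. The size of this imaginary part is then at most

$$\frac{12\gamma^2s\,(R+0.029)}{(1+s)^3}K_J[\chi]\le0.183\,\gamma\,{\rm Im}\,\varphi\;K_J[\chi].$$

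By (10) and (15), the modulus of the $\ell$ part is at most $0.062\,\gamma|\omega|K_J[\chi]$. Including it in the first term of (5) changes the coefficient 4.51 to at most $1.091^2/(0.235-0.183)<23$. Hence $C(a_{1J})\le0.166+27.6\cdot0.0186<0.69$.

**$I=1$, $s\ge3$.** Here ${\rm Im}\,d_1\ge0$. We use $X_J^2\le(4s/81)\cdot2K_J[\varphi]$, Eq. (15), $s|r|\le1.63$ and $|D|\le q/\sqrt3$. They give $h|2X_JrD|^2/\alpha\le0.15$. Thus

$$\sqrt{C(a_{1J})}\le\sqrt{9.09\cdot0.023}+\sqrt{0.15}<0.85 .$$

### A.6 The S waves

Eq. (7) gives $K_0[r]\le1.05\kappa$ for all $s$, and $K_0[r]\le(1+0.06q)\kappa$ in the low region.

**$I=0$.** We have $m_0(-\tau)\ge0$ and $\alpha\le4.17\kappa$. By (14), $|D\beta|\le0.155\kappa$ in the middle region and $|D\beta|\le0.279\kappa$ in the high region. Eqs. (16)–(18) give

$$C(a_{00})\le4.61\cdot0.117+0.432<1\ \ (\text{middle}),\qquad C(a_{00})\le4.88\cdot0.0672+0.647<1\ \ (\text{high}).$$

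In the low region, $\alpha+\beta\le4K_0[r]$ and $\alpha\ge4\kappa(1-q/8)$. Also ${\rm Im}\,d_0\ge0$ and $|d_0|\le0.37\gamma q^3\le4\gamma\kappa\cdot0.083q$. Hence, by (10) and (11),

$$C(a_{00})\le\frac{(1+0.19q)^2}{(1-q/8)(1+1.5q)}\le1 .$$

**$I=2$.** Put $N=-\beta$. Then $0\le N\le2K_0[r]+\alpha$ and $0.865\kappa\le\alpha\le1.04\kappa$. We have

$$\sqrt{C(a_{20})}\le\sqrt{T_1+T_2}+|\varphi D-1|\sqrt{\alpha h},$$

$$T_1=\frac h\alpha(\alpha-N\,{\rm Re}\,D)^2\le5.1\,\kappa h,\qquad T_2=\frac h\alpha(N\,{\rm Im}\,D)^2\le\frac{\lambda^2q^3N^2}{26.5(1+s)\,\alpha}.$$

In the middle region $N^2/\alpha\le10.17\kappa$. This gives $T_1\le0.597$ and $T_2\le0.28$, while $|\varphi D-1|\le0.042$. Therefore $\sqrt C\le0.96$.

In the high region $T_1\le0.343$ and $|\varphi D-1|\le0.027$. By (14), $N\le\psi(s)(2.1\kappa+\alpha+5.56)$. The resulting bound on $T_2$ is largest for $\alpha=0.865\kappa$ and $\kappa=4q/3$, so that

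$$T_2\le\frac1{30.56}\,\frac s{1+s}\Big(\frac{3.954q+5.56}{1+q}\Big)^2\le0.621 .$$

The last step is checked separately for $q\le3$ and $q\ge3$, using the monotonicity of each factor. Therefore $\sqrt C\le0.99$.

In the low region we write $C(a)=({\rm Re}\,a)^2/{\rm Im}\,a+{\rm Im}\,a$. From ${\rm Re}\,\omega\ge1$, ${\rm Re}\,\ell\ge1-3s$ and (10),

$$1-0.06s\le{\rm Re}\,\varphi\le|\varphi|\le1+0.05q+0.5s,\qquad{\rm Im}\,\varphi\ge6\gamma s(1+1.5q).\tag{19}$$

Hence $|{\rm Re}\,a_{20}|\le2\gamma\kappa(1+0.08q)$ and ${\rm Im}\,a_{20}\le0.05s$. Since $\alpha\ge\kappa(1-0.53q)$,

$$C(a_{20})\le\frac{(1+0.08q)^2}{(1-0.53q)(1+1.5q)}+0.05s\le1-0.26q+0.05s\le1 .$$

### A.7 The P wave

Put $K=K_1[p_2]$ and $N=N_1[p_2]=-\beta$, so that $\alpha=2K_1[r]+K$. The function $G(x)=(s-u)p_2(t)$ is positive and decreasing, with $G\le2s$ and, by (12), $G(\frac12)\le9K$. The factor $\varphi(u)$ increases with $x$ from $\bar\varphi=\varphi(-s)$ to 1. Pairing $x$ with $1-x$ gives the upper bound on $N$ below, and splitting the integral at $x=\frac12$ gives the other two bounds:

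$$\big[\bar\varphi-\tfrac94(1-\bar\varphi)\big]K\le N\le K,\qquad K-N\le\tfrac s2(1-\bar\varphi).$$

For $s\le3$ we have $\bar\varphi\ge\frac12$, so $|N|\le K$. Also $0.458s\le\alpha\le0.921s$ there.

**Middle region.** The $f$ part of $d_1$ has $C\le(1+\eta)(1+s)/3q\le0.777$. The $\ell$ part has modulus at most $0.018\,\gamma\alpha$. Its negative imaginary part has size at most $2\gamma^2s^2/(1+s)^3\le0.161\,\gamma\alpha\,{\rm Im}\,\varphi$. By (6), the table and (12),

$$C(a_{11})\le0.777+\frac{h\,(1.032\,\alpha+K)^2}{0.839\,\alpha}\le0.777+\frac{5.88\cdot0.307\,sh}{0.839}<0.97 .$$

**High region.** Here ${\rm Im}\,d_1\ge0$ and $\alpha\ge1.49$. By (13), $|N|\le\psi(s)K+1.04\varphi_1$. Multiplying the two bounds on $X_1$, and likewise the first two in (9), gives

$$(X_1|D|/s)^2\le0.18\,q,\qquad(\varphi_1|D|)^2\le0.097\,q .$$

Hence $(2X_1|r|+1.04\varphi_1)|D|\le1.71\sqrt q$. Moreover, $(1.014\alpha+K)^2/\alpha\le5.73\cdot1.04\,\kappa$. Therefore

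$$\sqrt{C(a_{11})}\le\sqrt{5.96\cdot0.0672}+1.71\sqrt{0.0504/1.49}<0.95 .$$

**Low region.** Eq. (12) gives $\alpha\ge\frac s6(3-0.4q)$. With (19) and $2(1+s)^{-3}\le2-3.4s$,

$${\rm Im}\,a_{11}\ge\gamma^2s^2\Big[(1+1.5q)(3-0.4q)-\frac2{(1+s)^3}\Big]\ge\gamma^2s^2(1+4.1q+2.8s).$$

Also ${\rm Im}\,a_{11}\le0.05s$. The real part is positive, since $\alpha\,{\rm Re}\,\varphi>K$ and ${\rm Re}\,r>0$. It can be written as

$${\rm Re}\,a_{11}/\gamma=({\rm Re}\,\varphi-1)\,\alpha+2K_1[r]+(K-N)+2X_1\,{\rm Re}\,r .$$

We use (12), (19), $1-\bar\varphi\le0.5s+0.058q$ and $|f|\le1/(1-s)$. The four terms, divided by $s$, are then at most

$$0.461s+0.047q,\qquad\tfrac13+0.505s+0.007q,\qquad0.25s+0.029q,\qquad\tfrac23+1.03s .$$

Their sum is at most $1+0.1q+2.3s$, whose square is at most $1+0.2q+6.64s$. Finally,

$$C(a_{11})\le\frac{1+0.2q+6.64s}{1+4.1q+2.8s}+0.05s\le1-0.38q+0.05s\le1 .$$

This covers every partial wave at every $s>0$, and proves R4. ∎
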